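\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Structural stability and hyperbolicity in infinite dimensions]{On structural stability and hyperbolicity\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the Stability Conjecture of Palis and Smale for diffeomorphisms of Banach spaces, with the uniform $C^r$ topology and with hyperbolicity understood in the generalized sense. We prove that it is false on the separable Hilbert space for every $r \geq 2$. Indeed, we exhibit a mixing real-analytic diffeomorphism which is $C^2$ structurally stable, although its derivative at a fixed point has the identity of a line as a direct summand. Such a fixed point cannot occur on a closed manifold, whatever the value of $r$. We also obtain a nonempty $C^2$ open set of mutually conjugate mixing diffeomorphisms, none of which is generalized hyperbolic. Finally, we show that $C^1$ structural stability does not imply Lipschitz shadowing on any Banach space of dimension at least two.
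\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. Following \cite{Tik25}, we denote by $\fD(X)$ the set of all $C^1$ diffeomorphisms $f : X \to X$ such that $Df$ and $D(f^{-1})$ are bounded and $Df$ is uniformly continuous. For a $C^r$ map $\varphi$ on $X$, put $\|\varphi\|_{C^r} := \max_{0 \leq j \leq r} \sup_{p \in X} \|D^j\varphi(p)\|$. A map $f \in \fD(X)$ of class $C^r$ is {\em $C^r$ structurally stable} if, given $\eps > 0$, every $g \in \fD(X)$ with $\|g - f\|_{C^r}$ small enough admits a homeomorphism $h : X \to X$ with
\[
h \circ f = g \circ h \ \ \text{ and } \ \ \|h(p) - p\| \leq \eps \ \text{ for all } p \in X.
\]
This property gets weaker as $r$ increases. We say that $f$ is {\em generalized hyperbolic} \cite{Tik25} if there are decompositions $X = E^s_p \oplus E^u_p$ $(p \in X)$ with uniformly bounded projections such that
\[
Df(p)E^s_p \subset E^s_{f(p)}, \qquad D(f^{-1})(p)E^u_p \subset E^u_{f^{-1}(p)},
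\]
and the norms of $Df^n(p)|_{E^s_p}$ and $Df^{-n}(p)|_{E^u_p}$ decay exponentially as $n \to \infty$, uniformly in $p$. A sequence $(p_n)_{n \in \Z}$ is a {\em $\delta$-pseudotrajectory} of $f$ if $\|f(p_n) - p_{n+1}\| \leq \delta$ for all $n$. The map $f$ has the {\em Lipschitz shadowing property} if there is $M > 0$ such that, for all small $\delta$, each $\delta$-pseudotrajectory stays within distance $M\delta$ of some trajectory.

For diffeomorphisms of closed manifolds, Palis and Smale \cite{PalSma70} conjectured that $C^r$ structural stability is equivalent to Axiom~A together with strong transversality. Sufficiency is due to Robbin \cite{Rob71} and Robinson \cite{Robi76}. Necessity is known as the {\em Stability Conjecture}, and its core is the hyperbolicity of the nonwandering set. Ma\~n\'e \cite{Man88} proved it for $r = 1$, by perturbation techniques which are specific to the $C^1$ topology. One part of it holds for every $r$: the periodic points of a $C^r$ structurally stable diffeomorphism of a closed manifold are hyperbolic \cite{Robi73}. Let us also mention that, on closed manifolds, $C^1$ structural stability is equivalent to Lipschitz shadowing \cite{PilTik10}.

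In infinite dimensions the classical notion of hyperbolicity is too narrow for such a theory, because the generalized hyperbolic operators of \cite{BCDMP18,CirGolPuj21} are structurally stable \cite{BerMes20} and need not be hyperbolic. For this wider class there is a converse. An operator which is strongly Lipschitz structurally stable in the sense of \cite{MNST26} has the shadowing property, and shadowing implies generalized hyperbolicity on separable complex Hilbert spaces, though not on all Banach spaces \cite{Pit26}. The nonlinear notion recalled above was proposed by Tikhomirov as the Banach space version of Axiom~A with strong transversality. He proved that the two conditions agree on closed manifolds and that generalized hyperbolicity implies Lipschitz shadowing \cite[Theorems~3 and~11]{Tik25}. He also conjectured that it implies structural stability \cite[Conjecture~13]{Tik25}, and obtained semiconjugacies in both directions \cite{Tik26}.

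We are concerned with the opposite implication, which is the Stability Conjecture in this setting:
\begin{quote}
{\em Must a $C^r$ structurally stable diffeomorphism of a Banach space be generalized hyperbolic, at least on its nonwandering set?}
\end{quote}
As far as we know, no answer was available on Hilbert space for any $r$. We will show that the answer is negative for every $r \geq 2$, and that even the statement about periodic points breaks down. The simplest counterexample is
\begin{equation}\label{Example}
f(x,t) := \Big(\sigma x,\ t + \sqrt{1 + |x_0^+|^2} - \sqrt{1 + |x_0^-|^2}\,\Big),
\end{equation}
where $t \in \R$ and $\sigma$ is the shift on a weighted $\ell^2$ space of bilateral sequences $x$ with entries $x_k = (x_k^+,x_k^-) \in \ell^2 \oplus \ell^2$. The paper is arranged as follows.

In Section~\ref{Critical} we will study the function of $x_0$ that appears in (\ref{Example}). Its only critical point has infinite index and coindex. Critical points of infinite index are known to have no effect on homotopy \cite{Pal63}. We will need more, namely that the critical value can be moved by homeomorphisms with small support (Lemma~\ref{Invisible}).

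In Section~\ref{Reduction} we will describe the trajectories of an arbitrary perturbation of $f$ as the solutions of one scalar recurrence, in which all times are coupled (Proposition~\ref{Reduce}).

In Section~\ref{Normal} we will put this recurrence into a normal form (Proposition~\ref{NormalForm}). This is the main step. We have no estimates for the homeomorphisms of Section~\ref{Critical}, so we can only apply them at all times simultaneously after the variables near the critical point have been decoupled.

In Section~\ref{Main} we will prove that a family of maps containing (\ref{Example}) is $C^2$ structurally stable (Theorem~\ref{Stable}). This yields the counterexample with a non-hyperbolic fixed point (Corollary~\ref{FixedPoint}). Another member of the family has a whole $C^2$ neighborhood without generalized hyperbolic maps (Theorem~\ref{Robust}).

In Section~\ref{COne} we will give a much simpler example which shows that the converse of Tikhomirov's conjecture is also false for $r = 1$ (Theorem~\ref{Planar}). In that example hyperbolicity is lost only along wandering trajectories. We do not decide the question about the nonwandering set for $r = 1$, and none of our results concerns closed manifolds.

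All spaces are real. We denote by $|\cdot|$ the norms of $\ell^2$, of $H := \ell^2 \oplus \ell^2$ and of $H \times \R$. In Sections~\ref{Critical} to~\ref{Main}, the letter $C$ stands for an absolute constant, which may change from line to line.

\section{A critical point that is topologically regular}\label{Critical}

For $\zeta = (\zeta^+,\zeta^-) \in H$, define
\[
q(\zeta) := \sqrt{1 + |\zeta^+|^2} - \sqrt{1 + |\zeta^-|^2}, \qquad
\gamma(\zeta) := \nabla q(\zeta) = \Big(\frac{\zeta^+}{\sqrt{1 + |\zeta^+|^2}},\frac{-\zeta^-}{\sqrt{1 + |\zeta^-|^2}}\Big).
\]
The function $q$ is real-analytic and its derivatives of all positive orders are bounded. The map $\gamma$ is injective and $1$-Lipschitz, and $\gamma^{-1}$ is defined and $2$-Lipschitz on the closed ball of radius $1/2$. Moreover,
\begin{equation}\label{qBounds}
|q(\zeta)| \leq \frac{|\zeta|^2}{2}, \qquad \gamma(0) = 0, \qquad \min\{1,|\zeta|\} \leq \sqrt{2}\,|\gamma(\zeta)| \leq 2.
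\end{equation}

We shall use two theorems of Klee \cite{Kle53} (see also \cite{BesPel75}). The first one says that the unit sphere $\Sp$ of $\ell^2$ is homeomorphic to $\ell^2$. The second one says that there is a homeomorphism $j : \ell^2 \setminus \{0\} \to \ell^2$ with $j(x) = x$ whenever $|x| \geq 1$.

\begin{lemma}\label{Invisible}
For every $\eps > 0$, there exist $c_0 > 0$, a Lipschitz function $\chi : H \to [0,1]$ equal to $1$ near the origin, and homeomorphisms $h_c : H \to H$ $(|c| \leq c_0)$ such that:
\begin{itemize}
\item [\rm (a)] $h_c(\zeta)$ and $h_c^{-1}(\zeta)$ are jointly continuous in $(c,\zeta)$;
\item [\rm (b)] $h_c(\zeta) = \zeta$ whenever $|\zeta| \geq \eps$;
\item [\rm (c)] $q(h_c(\zeta)) = q(\zeta) + c\,\chi(\zeta)$ for all $\zeta \in H$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct topological coordinates on $H$ one of which is $q$. By the first theorem of Klee, there is a homeomorphism $k : \Sp \times \Sp \to \Sp$. The formulas
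\[
K_+(e,y) := |y|\, k(e,y/|y|) \ \ \text{ and } \ \ K_-(e,y) := |y|\, k(y/|y|,e)
\]
define homeomorphisms from $\Sp \times (\ell^2 \setminus \{0\})$ onto $\ell^2 \setminus \{0\}$. Hence
\[
k_\pm(e,y) := j\big(K_\pm(e,j^{-1}(y))\big)
\]
are homeomorphisms from $\Sp \times \ell^2$ onto $\ell^2$. They agree with $K_\pm$ for $|y| \geq 1$, and $|k_\pm(e,y)| < 1$ for $|y| < 1$.

Given $\zeta \in H$, let $x$ and $y$ be the nonnegative multiples of $\zeta^+$ and $\zeta^-$ with
\[
|x| = \sqrt{1 + |\zeta^+|^2} - 1 \ \ \text{ and } \ \ |y| = \sqrt{1 + |\zeta^-|^2} - 1.
\]
Then $\zeta \mapsto (x,y)$ is a homeomorphism of $H$ and $q = |x| - |y|$. Put $m := \min\{|x|,|y|\}$, $W(0) := 0$ and
\[
W(\zeta) := \begin{cases}
q\, k_+(x/|x|,\, y/q) & \text{if } q > 0,\\
|q|\, k_-(y/|y|,\, x/|q|) & \text{if } q < 0,\\
m\, k(x/|x|,\, y/|y|) & \text{if } m > |q|.
\end{cases}
\]
These three open sets cover $H \setminus \{0\}$ and the formulas agree on their intersections. The map $(W,q) : H \to \ell^2 \times \R$ is bijective, because $W$ maps each level set of $q$ bijectively onto $\ell^2$. It maps the three open sets homeomorphically onto the open sets $\{q > 0\}$, $\{q < 0\}$ and $\{|W| > |q|\}$ of $\ell^2 \times \R$. Furthermore,
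\[
n(\zeta) := \max\{m,|q|\} = \max\{|W|,|q|\},
\]
and $n(\zeta) \to 0$ if and only if $\zeta \to 0$. This gives continuity at the origin in both directions. Thus, $(W,q)$ is a homeomorphism.

Choose $\varrho > 0$ such that $n(\zeta) < \varrho$ implies $|\zeta| < \eps$. Let $\tau$ be the continuous function equal to $1$ on $[0,\varrho/2]$, equal to $0$ on $[\varrho,\infty)$ and affine in between. Put $\chi := \tau \circ n$ and $c_0 := \varrho/4$. The first expression for $n$ shows that $\chi$ is Lipschitz. In the coordinates $(W,q)$, define
\[
h_c(W,q) := \big(W,\ q + c\,\tau(\max\{|W|,|q|\})\big).
\]
The added term is continuous in $(c,W,q)$ and $\frac12$-Lipschitz in $q$. By the contraction principle, $h_c$ is a homeomorphism and (a) holds. Properties (b) and (c) are clear.
\end{proof}

\section{Reduction to a scalar recurrence}\label{Reduction}

Let us now introduce our diffeomorphisms. Consider the separable Hilbert spaces
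\[
E := \Big\{x \in H^\Z : \|x\|^2 := \sum_{k \in \Z} 4^{-|k|}|x_k|^2 < \infty\Big\} \ \ \text{ and } \ \ X := E \times \R.
\]
On any space of bilateral sequences, $\sigma$ denotes the shift, $(\sigma x)_k := x_{k+1}$. Let $\eta \in (0,1/4]$ be a small absolute constant, to be fixed in Section~\ref{Normal}; the constants $C$ do not depend on it. Given a $C^2$ function $\theta : \R \to \R$ with
\begin{equation}\label{Theta}
|\theta'| \leq \eta \ \ \text{ and } \ \ |\theta''| \leq \eta,
\end{equation}
we define
\[
f_\theta(x,t) := \big(\sigma x,\ t + \theta(t) + q(x_0)\big) \ \ \ \ ((x,t) \in X).
\]
It is clear that $f_\theta \in \fD(X)$. We keep $\theta$ fixed in this section and in the next one.

The operator $\sigma$ on $E$ is a generalized hyperbolic weighted shift as in \cite{BCDMP18}, and we will solve its linear equation by the usual series (compare \cite{BerMes20}). Let $P_+$ and $P_-$ be the projections of $E$ onto the coordinates $k \geq 0$ and $k < 0$. Put
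\[
G_m := -\sigma^{-m-1}P_+ \ \text{ for } m \geq 0 \ \ \text{ and } \ \ G_m := \sigma^{-m-1}P_- \ \text{ for } m < 0.
\]
Then $\|G_m\| = 2^{-|m+1|}$ and $(G_m x)_0 = 0$ for all $x \in E$. Also, $G_{m-1} - \sigma G_m$ is the identity for $m = 0$ and vanishes for $m \neq 0$. Hence, for every bounded sequence $(e^n)_{n \in \Z}$ in $E$,
\begin{equation}\label{Green}
y^n := \sum_{m \in \Z} G_m e^{n+m} \ \ \text{ satisfies } \ \ y^{n+1} = \sigma y^n + e^n \ \text{ and } \ y^n_0 = 0.
\end{equation}

We will work in the space $\Omega := E \times \R^\Z$, where $\R^\Z$ carries the product topology. A point $\omega = (\zeta,s) \in \Omega$ is regarded as the sequence $\omega_n := (\zeta_n,s_n)$ in $H \times \R$, and we put $\iota(\omega) := (\zeta,s_0) \in X$. Let $\Lambda \subset \Omega$ be the space of bounded sequences, let $\mu := 3/4$, and define
\[
d(\omega,\omega') := \sup_{n \in \Z} |\omega_n - \omega'_n| \in [0,\infty] \ \ \text{ and } \ \
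|z|_\mu := \sup_{n \in \Z} \mu^{|n|}|z_n| \ \ (z \in \Lambda).
\]
Continuity on $\Omega$ always refers to the topology of $E \times \R^\Z$, whereas Lipschitz conditions refer to $d$. For a map $z$ defined on $\Omega$, we write
\[
\widehat{z}(\omega) := (z(\sigma^n\omega))_{n \in \Z}.
\]
If $z : \Omega \to H \times \R$ is bounded and continuous, then $\widehat{z} : \Omega \to \Omega$ commutes with $\sigma$ and is continuous, by dominated convergence. The use of the distance $d$ to obtain injectivity, as in the next lemma, goes back to Robbin \cite{Rob71}.

\begin{lemma}\label{Homeo}
If $z : \Omega \to H \times \R$ is bounded, continuous and $\frac12$-Lipschitz, then $\Theta := I + \widehat{z}$ is a homeomorphism of $\Omega$ and $d(\omega,\omega') \leq 2\, d(\Theta\omega,\Theta\omega')$ for all $\omega,\omega' \in \Omega$.
\end{lemma}

\begin{proof}
If $d(\Theta\omega,\Theta\omega')$ is finite, then so is $d(\omega,\omega')$, and the estimate follows from the triangle inequality. In particular, $\Theta$ is injective. The map $y \mapsto -z \circ (I + \widehat{y})$ is a contraction on the space of bounded continuous maps from $\Omega$ into $H \times \R$. If $y$ is its fixed point, then $I + \widehat{y}$ is a continuous right inverse of $\Theta$.
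\end{proof}

Let us say that a continuous function $\Psi : \Omega \to \R$ is {\em $\delta$-regular} if there are continuous maps $\partial_k\Psi : \Omega \to H \times \R$ $(k \in \Z)$ such that, for all $\omega \in \Omega$ and $z,z' \in \Lambda$, the derivative of $\Psi$ at $\omega$ in the direction $z$ is $D\Psi(\omega)z = \sum_k \ip{\partial_k\Psi(\omega)}{z_k}$, and
\begin{equation}\label{Regular}
|D\Psi(\omega)z| \leq \delta\,|z|_\mu, \qquad |D\Psi(\omega + z')z - D\Psi(\omega)z| \leq \delta\,|z|_\mu |z'|_\mu.
\end{equation}
In this case $\partial_k\Psi$ is bounded by $\delta\mu^{|k|}$ and is $\delta\mu^{|k|}$-Lipschitz. To any function $\Psi : \Omega \to \R$ we associate
\[
\cE_\Psi(\omega) := s_1 - s_0 - \theta(s_0) - q(\zeta_0) - \Psi(\omega)
\]
and the $\sigma$-invariant set
\[
Z(\Psi) := \{\omega \in \Omega : \cE_\Psi(\sigma^n\omega) = 0 \text{ for all } n \in \Z\}.
\]
Note that $\iota$ maps $Z(0)$ homeomorphically onto $X$ and conjugates $\sigma|_{Z(0)}$ to $f_\theta$. Perturbations of $f_\theta$ have a similar description.

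\begin{proposition}\label{Reduce}
Let $\delta > 0$. If $g \in \fD(X)$ and $\|g - f_\theta\|_{C^2}$ is small enough, then there exist a $\delta$-regular function $\Psi$ with $|\Psi| \leq \delta$ and a continuous map $\Pi : \Omega \to X$ such that:
\begin{itemize}
\item [\rm (a)] $\Pi(\omega) = \iota(\omega) + (Y(\omega),0)$, where $\|Y(\omega)\| \leq \delta$ and $Y(\omega)_0 = 0$;
\item [\rm (b)] $\Pi(\sigma\omega) - g(\Pi(\omega)) = (0,\cE_\Psi(\omega))$ for all $\omega \in \Omega$;
\item [\rm (c)] $\Pi$ maps $Z(\Psi)$ homeomorphically onto $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $g = f_\theta + (\varphi,\psi)$ and $\delta' := \|g - f_\theta\|_{C^2}$. For each $\omega \in \Omega$, consider the equation
\begin{equation}\label{YEq}
y^n = \sum_{m \in \Z} G_m\, \varphi\big(\iota(\sigma^{n+m}\omega) + (y^{n+m},0)\big) \ \ \ \ (n \in \Z).
\end{equation}
Since $\sum_m \|G_m\| = 3$, its right-hand side is a contraction on $\ell^\infty(\Z;E)$ for small $\delta'$. By uniqueness, the bounded solution has the form $y^n = Y(\sigma^n\omega)$. The map $Y$ is a uniform limit of continuous iterates, so it is continuous. Moreover, $\|Y\| \leq 3\delta'$. Define $\Pi$ as in (a) and $\Psi := \psi \circ \Pi$. Then (a) and (b) follow from (\ref{Green}).

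If $\omega \in Z(\Psi)$, then $\Pi(\sigma^n\omega) = g^n(\Pi(\omega))$ by (b), and this point determines $\omega_n$ by (a). Thus, $\Pi$ is injective on $Z(\Psi)$. Conversely, given $p \in X$, write $g^n(p) = (x^n,s_n)$ and put $y^n := \sum_m G_m\varphi(g^{n+m}(p))$. By (\ref{Green}), $x^n - y^n = \sigma^n\zeta$ with $\zeta := x^0 - y^0 \in E$. The point $\omega := (\zeta,s)$ depends continuously on $p$, and $(y^n)$ solves (\ref{YEq}). Therefore $\Pi(\sigma^n\omega) = g^n(p)$ for all $n$, and $\omega \in Z(\Psi)$ by (b). This proves (c).

It remains to check that $\Psi$ is regular. If we replace $\omega$ by $\omega + z$, the right-hand side of (\ref{YEq}) is a $C^1$ function of $(z,y) \in \Lambda \times \ell^\infty(\Z;E)$ for the supremum norms, since $D\varphi$ is Lipschitz. So $z \mapsto Y(\omega + z)$ is of class $C^1$. Its derivative $B(\omega)$ at $z = 0$ is bounded uniformly in $\omega$ and satisfies
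\begin{equation}\label{BEq}
B(\omega) = \sum_{m \in \Z} G_m\, D\varphi(\Pi(\sigma^m\omega))\, \big(\iota + (B(\sigma^m\omega),0)\big)\, \sigma^m.
\end{equation}
For small $\delta'$, this equation has only one bounded solution. Since $2\mu^2 > 1$, we have
\[
\|\iota(z)\| \leq C|z|_\mu, \qquad |\sigma^m z|_\mu \leq \mu^{-|m|}|z|_\mu, \qquad \sum_{m \in \Z} \|G_m\|\,\mu^{-2|m|} < \infty.
\]
Let $\mathcal{L}$ be the Banach space of bounded operators from $(\Lambda,|\cdot|_\mu)$ into $E$. By these estimates, the right-hand side of (\ref{BEq}) is also a contraction on the set of continuous maps from $\Omega$ into the closed unit ball of $\mathcal{L}$. Hence $B$ belongs to this set, and so
\[
\|\Pi(\omega + z) - \Pi(\omega)\| \leq C|z|_\mu.
\]
Now consider the closed subset defined by the condition $\|B(\omega + z) - B(\omega)\|_{\mathcal{L}} \leq |z|_\mu$ for all $\omega$ and $z$. For a map in this subset, replacing $\omega$ by $\omega + z$ changes the $m^\text{th}$ term of (\ref{BEq}) by at most $C\delta'\|G_m\|\mu^{-2|m|}|z|_\mu$. Thus the subset is invariant for small $\delta'$, and so it contains the solution $B$. By the chain rule, $\Psi$ satisfies (\ref{Regular}) with constant $C\delta'$, and $D\Psi(\omega)$ is a continuous function of $\omega$ with values in the dual of $(\Lambda,|\cdot|_\mu)$. The series for $D\Psi(\omega)z$ is valid because the finite truncations of $z$ converge to $z$ in the norm $|\cdot|_\mu$.
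\end{proof}

\section{A normal form for the recurrence}\label{Normal}

In this section we will change variables in $\Omega$ so as to remove the coupling between the coordinates $\zeta_n$ that lie in the unit ball. Fix $\nu := 4/5$ and $\lambda := 7/8$, so that
\[
\mu < \nu < \lambda \ \ \text{ and } \ \ \mu < \lambda^2.
\]
For $\omega = (\zeta,s) \in \Omega$, define nonnegative numbers $\rho_+$, $\rho_-$ and $\rho$ by
\[
\rho_+^2 := \sum_{m \geq 0} \lambda^{2m}|\gamma(\zeta_m)|^2, \qquad
\rho_-^2 := \sum_{m < 0} \lambda^{2|m|}|\gamma(\zeta_m)|^2, \qquad \rho^2 := \rho_+^2 + \rho_-^2.
\]
These are bounded, continuous and Lipschitz functions of $\omega$, and
\begin{equation}\label{Rho}
\lambda^{|n|}\rho \leq \rho \circ \sigma^n \leq \lambda^{-|n|}\rho \ \ \text{ for all } n \in \Z.
\end{equation}
When two points $\omega,\omega'$ are compared, a prime indicates evaluation at $\omega'$ and $d := d(\omega,\omega')$. For a continuous map $h$ from $\Omega$ into a Banach space, let $\|h\|_j$ be the least $A \in [0,\infty]$ such that, for all $\omega,\omega'$ with $d < \infty$,
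\[
\begin{array}{llll}
|h| \leq A & \text{and} & |h - h'| \leq A\,d & (j = 0),\\
|h| \leq A\rho & \text{and} & |h - h'| \leq A\,d & (j = 1),\\
|h| \leq A\rho^2 & \text{and} & |h - h'| \leq A(\rho + \rho')\,d & (j = 2).
\end{array}
\]
Since $\rho$ is bounded, we have $\|h\|_0 \leq C\|h\|_j$. Also, every bilinear product of norm at most one satisfies
\begin{equation}\label{Product}
\|h \cdot k\|_{i+j} \leq C\,\|h\|_i\,\|k\|_j \ \ \text{ whenever } i + j \leq 2.
\end{equation}

The following lemma takes care of terms of second order. It adapts the division by the square of the gradient used by Kuiper \cite{Kui72} and Kuo \cite{Kuo69} for a single function. Here the error committed at one time is shared among all times $m$, in proportion to the terms of the series $\rho^2$.

\begin{lemma}\label{Division}
There is a linear map which assigns, to each $P : \Omega \to \R$ with $\|P\|_2 < \infty$, maps $v : \Omega \to H$ and $u : \Omega \to \R$ such that
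\[
u \circ \sigma - u - \ip{\gamma(\zeta_0)}{v} = P \ \ \text{ and } \ \ \|v\|_1 + \|u\|_2 \leq C\|P\|_2.
\]
Moreover, if $|P| \leq A\rho$, then $|v| \leq CA$ and $|u| \leq CA\rho$.
\end{lemma}

\begin{proof}
Put $R := P/\rho^2$ where $\rho > 0$ and $R := 0$ elsewhere. Define
\[
R_- := \sum_{j \geq 1} \lambda^{2j} R \circ \sigma^{-j}, \qquad R_+ := \sum_{j \geq 0} \lambda^{2j} R \circ \sigma^{j},
\]
\[
v := -(R_- + R_+)\,\gamma(\zeta_0), \qquad u := R_-\,\rho_+^2 - R_+\,\rho_-^2.
\]
We have the identities
\begin{align*}
R_- \circ \sigma &= \lambda^2(R_- + R), & \rho_+^2 \circ \sigma &= \lambda^{-2}\big(\rho_+^2 - |\gamma(\zeta_0)|^2\big),\\
R_+ \circ \sigma &= \lambda^{-2}(R_+ - R), & \rho_-^2 \circ \sigma &= \lambda^{2}\big(\rho_-^2 + |\gamma(\zeta_0)|^2\big).
\end{align*}
They give $u \circ \sigma = u + R\rho^2 - (R_- + R_+)|\gamma(\zeta_0)|^2$, which is the desired equation.

Assume $\|P\|_2 \leq 1$. Then $|R| \leq 1$ and $|R_\pm| \leq C$, so that $|v| \leq C\rho$ and $|u| \leq C\rho^2$. Since $R_\pm$ are continuous on the open invariant set $\{\rho > 0\}$, it follows that $v$ and $u$ are continuous on $\Omega$. Now compare two points with $\rho' \leq \rho$ and $\rho > 0$. From
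\[
R - R' = \frac{P - P'}{\rho^2} + R'\,\frac{(\rho')^2 - \rho^2}{\rho^2}
\]
we get $|R - R'| \leq Cd/(\rho + \rho')$, an estimate which is symmetric in the two points. Applying it to their shifts and using (\ref{Rho}), we obtain
\[
|R_\pm - R_\pm'| \leq \sum_{j \geq 0} \lambda^{2j}\,\frac{C\lambda^{-j}d}{\rho + \rho'} \leq \frac{Cd}{\rho + \rho'}\,.
\]
As $|\gamma(\zeta_0)| \leq \rho$ and $\rho_\pm \leq \rho$, this yields $|v - v'| \leq Cd$ and $|u - u'| \leq C(\rho + \rho')d$.

Finally, if $|P| \leq A\rho$, then $|R| \leq A/\rho$ on $\{\rho > 0\}$. By (\ref{Rho}), $|R_\pm| \leq CA/\rho$ on that set, and the last assertion follows.
\end{proof}

From now on $\Psi$ is a $\delta$-regular function with $|\Psi| \leq \delta \leq \eta$, and
\[
\Phi(\omega) := \theta(s_0) + \Psi(\omega).
\]
By (\ref{Theta}), $\Phi$ is $2\eta$-regular. The next lemma takes care of terms of first order. Given maps $a,U_m : \Omega \to H$ $(m \in \Z)$ and a bounded sequence $w$ in $H$, we write
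\[
b(\omega) := \omega + (\widehat{a}(\omega),0), \quad U(\omega)w := \sum_{m \in \Z} \ip{U_m(\omega)}{w_m}, \quad
L(\omega)w := \big(w_n,\ U(\sigma^n\omega)\sigma^n w\big)_{n \in \Z}.
\]

\begin{lemma}\label{FirstOrder}
If $\eta$ is small enough, then there exist $a,U_m : \Omega \to H$ with $\|a\|_0 \leq C\delta$ and $\|U_m\|_0 \leq C\delta\nu^{|m|}$ such that
\begin{equation}\label{Linear}
\ip{\gamma(a(\omega))}{w_0} + D\Phi(b(\omega))L(\omega)w = U(\sigma\omega)\sigma w - U(\omega)w
\end{equation}
for all $\omega \in \Omega$ and all bounded sequences $w$ in $H$.
\end{lemma}

\begin{proof}
Write $\partial_k\Phi = (A_k,\alpha_k) \in H \times \R$. Since $\theta$ does not contribute to $A_k$, we have $\|A_k\|_0 \leq \delta\mu^{|k|}$ and $\|\alpha_k\|_0 \leq 2\eta\mu^{|k|}$. The coefficient of $w_m$ in $D\Phi(b)Lw$ is
\[
B_m := A_m \circ b + \sum_{n \in \Z} (\alpha_n \circ b)\,(U_{m-n} \circ \sigma^n).
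\]
Thus, (\ref{Linear}) says that $U_{m-1} \circ \sigma - U_m$ equals $B_m$ for $m \neq 0$, and equals $B_0 + \gamma \circ a$ for $m = 0$. These equalities hold provided that
\begin{equation}\label{System}
a = \gamma^{-1}\Big(-\sum_{j \in \Z} B_j \circ \sigma^{-j}\Big), \qquad
U_m = \begin{cases}
\ \ \sum_{j \geq 1} B_{m+j} \circ \sigma^{-j} & \text{if } m \geq 0,\\[1mm]
-\sum_{j \leq 0} B_{m+j} \circ \sigma^{-j} & \text{if } m < 0.
\end{cases}
\end{equation}

For $\beta \in (0,1]$, let $\mathcal{S}_\beta$ be the set of all families $(a,(U_m))$ with $\|a\|_0 \leq \beta$ and $\|U_m\|_0 \leq \beta\nu^{|m|}$. It is complete for the metric given by the norm $\sup|a| + \sup_m \nu^{-|m|}\sup|U_m|$. For such a family, $b$ is continuous and $2$-Lipschitz. Since $\sum_n \mu^{|n|}\nu^{|m-n|} \leq C\nu^{|m|}$, we get
\[
\|B_m\|_0 \leq C(\delta + \eta\beta)\,\nu^{|m|}.
\]
Hence, for small $\eta$, the right-hand sides of (\ref{System}) are well defined and form an element of $\mathcal{S}_{C_1(\delta + \eta\beta)}$, where $C_1$ is an absolute constant. With $\beta := 2C_1\delta$ and $C_1\eta \leq 1/2$, we obtain a map from $\mathcal{S}_\beta$ into itself. If two families are at distance $e$, then the corresponding maps $B_m$ differ by at most $C\eta\,e\,\nu^{|m|}$, so their images are at distance at most $C\eta\,e$. For small $\eta$, the contraction principle gives a solution of (\ref{System}).
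\end{proof}

Let $\kappa$ be the nearest point projection of $H$ onto its closed unit ball, and define
\[
\pi(\zeta,s) := \big((\zeta_n - \kappa(\zeta_n))_{n \in \Z},\ s\big).
\]
The map $\pi : \Omega \to \Omega$ is continuous and $1$-Lipschitz, and it commutes with $\sigma$. Its value does not change when coordinates $\zeta_n$ move inside the unit ball.

\begin{proposition}\label{NormalForm}
The absolute constant $\eta$ can be chosen so that the following holds. Let $\eps > 0$ and let $\chi : H \to [0,1]$ be a Lipschitz function equal to $1$ near the origin. If $\delta$ is small enough and $\Psi$ is $\delta$-regular with $|\Psi| \leq \delta$, then there exist $c : \Omega \to \R$ with $\|c\|_0 \leq C\delta$ and a homeomorphism $\Theta$ of $\Omega$, commuting with $\sigma$, such that:
\begin{itemize}
\item [\rm (a)] $d(\Theta\omega,\omega) \leq \eps$ and $d(\omega,\omega') \leq 2\,d(\Theta\omega,\Theta\omega')$ for all $\omega,\omega' \in \Omega$;
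\item [\rm (b)] $\cE_\Psi \circ \Theta = \cE_{\Psi_0}$, where $\Psi_0(\omega) := \chi(\zeta_0)\,c(\pi(\omega))$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $a$, $b$, $U$ and $L$ from Lemma~\ref{FirstOrder} and put $c := q \circ a + \Psi \circ b$. Then $\|c\|_0 \leq C\delta$. In the rest of the proof, $a$, $b$, $c$, $U$ and $L$ are {\em always evaluated at $\pi(\omega)$}, where $\omega = (\zeta,s)$. This does not affect their estimates.

For a small $\beta \in (0,1]$, let $\mathcal{B}$ be the set of all pairs of maps $v : \Omega \to H$ and $u : \Omega \to \R$ with $\|v\|_1 \leq \beta$ and $\|u\|_2 \leq \beta$. It is complete for the metric given by the weaker norm
\begin{equation}\label{Weak}
\sup|v| + \sup_{\rho > 0} \frac{|u|}{\rho}\,.
\end{equation}
Given $(v,u) \in \mathcal{B}$, define
\[
w := (\kappa(\zeta_n))_{n \in \Z} + \widehat{v}(\omega) \ \ \text{ and } \ \ \Theta(\omega) := b + Lw + (0,\widehat{u}(\omega)).
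\]
In other words,
\begin{equation}\label{ThetaForm}
\Theta = I + \widehat{z}, \ \ \text{ where } z := (a + v,\ Uw + u).
\end{equation}
By (\ref{Linear}),
\[
\cE_\Psi(\Theta\omega) = s_1 - s_0 + \ip{\gamma(a)}{w_0} + D\Phi(b)Lw + u \circ \sigma - u - q(\zeta_0 + a + v) - \Phi(\Theta\omega).
\]
Since $\theta(s_0) = \Phi(b) + q(a) - c$, it follows that
\begin{equation}\label{Defect}
\cE_\Psi \circ \Theta - \cE_{\Psi_0} = u \circ \sigma - u - \ip{\gamma(\zeta_0)}{v} - N(v,u),
\end{equation}
where $N(v,u) := N_1 + N_2 + N_3 + N_4$ and
\begin{align*}
N_1 &:= q(\zeta_0 + a + v) - q(\zeta_0) - q(a) - \ip{\gamma(a)}{\kappa(\zeta_0) + v} - \ip{\gamma(\zeta_0)}{v},\\
N_2 &:= \Phi(b + Lw) - \Phi(b) - D\Phi(b)Lw,\\
N_3 &:= \Phi\big(b + Lw + (0,\widehat{u})\big) - \Phi(b + Lw),\\
N_4 &:= (1 - \chi(\zeta_0))\,c.
\end{align*}

Let us collect the estimates that we need. By (\ref{qBounds}) and (\ref{Rho}), $|w_n| \leq C\min\{1,\lambda^{-|n|}\rho\}$, and clearly $|w_n - w_n'| \leq 2d$. Since $\mu < \nu < \lambda$ and $\mu < \lambda^2$, we obtain
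\begin{equation}\label{wBounds}
\|Uw\|_1 \leq C\delta, \qquad |Lw|_\mu \leq C\rho, \qquad d(b,b') + d(Lw,L'w') \leq Cd,
\end{equation}
\begin{equation}\label{uBounds}
|\widehat{u}|_\mu \leq \beta\rho^2, \qquad |\widehat{u} - \widehat{u}'|_\mu \leq \beta(\rho + \rho')\,d.
\end{equation}
Next, let $F$ be an $\alpha$-regular function. For $\omega_1,\omega_2 \in \Omega$ and $z_1,z_2 \in \Lambda$, put $\Delta_i := F(\omega_i + z_i) - F(\omega_i)$ and $T_i := \Delta_i - DF(\omega_i)z_i$. Integration of (\ref{Regular}) along segments gives
\begin{align}
|\Delta_1| &\leq \alpha|z_1|_\mu, & |\Delta_1 - \Delta_2| &\leq \alpha|z_1|_\mu\, d(\omega_1,\omega_2) + \alpha|z_1 - z_2|_\mu, \label{Taylor1}\\
|T_1| &\leq \alpha|z_1|_\mu^2, & |T_1 - T_2| &\leq 2\alpha\big(|z_1|_\mu + |z_2|_\mu\big)\big(d(\omega_1,\omega_2) + d(z_1,z_2)\big). \label{Taylor2}
\end{align}

\medskip\noindent
{\bf Claim 1.} $\|N(v,u)\|_2 \leq C(\beta^2 + \eta\beta) + C_\chi\delta$, where $C_\chi$ depends only on $\chi$.

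\medskip
Split $N_1$ into the three terms
\begin{align*}
q(\zeta_0 + a) - q(\zeta_0) - q(a) - \ip{\gamma(a)}{\kappa(\zeta_0)} &= \int_0^1 \ip{S_\tau}{a}\,d\tau,\\
q(\zeta_0 + a + v) - q(\zeta_0 + a) - \ip{\gamma(\zeta_0 + a)}{v} &= \int_0^1 (1 - \tau)\ip{D\gamma(\zeta_0 + a + \tau v)v}{v}\,d\tau,\\
\ip{\gamma(\zeta_0 + a) - \gamma(\zeta_0) - \gamma(a)}{v} &= \int_0^1 \ip{V_\tau a}{v}\,d\tau,
\end{align*}
where
\[
S_\tau := \gamma(\zeta_0 + \tau a) - \gamma(\tau a) - D\gamma(\tau a)\kappa(\zeta_0), \qquad
V_\tau := D\gamma(\zeta_0 + \tau a) - D\gamma(\tau a).
\]
Both $S_\tau$ and $V_\tau$ are bounded and Lipschitz. Since $|V_\tau| \leq C\min\{1,|\zeta_0|\}$, we have $\|V_\tau\|_1 \leq C$. We also have $\|S_\tau\|_2 \leq C$. Indeed, if $\zeta_0$ and $\zeta_0'$ lie in the unit ball, then $S_\tau$ and $S'_\tau$ are Taylor remainders of $\gamma$, so that $|S_\tau| \leq C|\zeta_0|^2$ and $|S_\tau - S_\tau'| \leq C(|\zeta_0| + |\zeta_0'|)d$. At a point with $|\zeta_0| > 1$ we have $\rho \geq 1/\sqrt{2}$, and the required estimates follow from $\|S_\tau\|_0 \leq C$. Thus, (\ref{Product}) gives $\|N_1\|_2 \leq C(\delta + \beta^2)$.

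By (\ref{wBounds}) and (\ref{Taylor2}), the contribution of $\Psi$ to $N_2$ has norm at most $C\delta$. The contribution of $\theta$ is $\theta(s_0 + Uw) - \theta(s_0) - \theta'(s_0)Uw$. It satisfies the same bound, by the one-variable form of (\ref{Taylor2}) and the estimate $\|Uw\|_1 \leq C\delta$. Hence, $\|N_2\|_2 \leq C\delta$.

By (\ref{wBounds}), (\ref{uBounds}) and (\ref{Taylor1}), $\|N_3\|_2 \leq C\eta\beta$.

Finally, $\rho$ is bounded away from zero on the set where $\chi(\zeta_0) \neq 1$. Therefore $\|1 - \chi(\zeta_0)\|_2$ is finite, and $\|N_4\|_2 \leq C_\chi\delta$ by (\ref{Product}). This proves Claim~1.

\medskip\noindent
{\bf Claim 2.} If $(v_1,u_1),(v_2,u_2) \in \mathcal{B}$ are at distance $e$ for the norm (\ref{Weak}), then
\[
|N(v_1,u_1) - N(v_2,u_2)| \leq C(\beta + \eta)\,e\,\rho.
\]

\medskip
Fix $\omega$. The gradient of $N_1$ with respect to $v$ is
\[
\gamma(\zeta_0 + a + v) - \gamma(\zeta_0 + a) + \int_0^1 V_\tau a\,d\tau,
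\]
and its norm is at most $C(\beta + \delta)\rho$ for $|v| \leq \beta\rho$. So $N_1$ changes by at most $C(\beta + \delta)e\rho$. The sequence $Lw$ changes by at most $Ce$ in the distance $d$, and $\widehat{u}$ changes by at most $e\rho$ in the norm $|\cdot|_\mu$. As in Claim~1, it follows from (\ref{Taylor2}) and (\ref{Taylor1}) that $N_2$ and $N_3$ change by at most $C\delta e\rho$ and $C\eta e\rho$, respectively. The term $N_4$ does not change. Since $\delta \leq \eta$, Claim~2 is proved.

\medskip
Let us now finish the proof. Send $(v,u) \in \mathcal{B}$ to the pair that Lemma~\ref{Division} assigns to $P := N(v,u)$. Fix a sufficiently small absolute $\eta$, then take $\beta$ small, and then take $\delta$ small in terms of $\beta$ and $\chi$. By Claim~1, this defines a map from $\mathcal{B}$ into itself. By Claim~2 and the last assertion of Lemma~\ref{Division}, it is a contraction. At its fixed point the right-hand side of (\ref{Defect}) vanishes, which gives (b). Moreover, the map $z$ in (\ref{ThetaForm}) satisfies $\|z\|_0 \leq C(\beta + \delta)$, and we may assume that this is at most $\min\{\eps,1/2\}$. By Lemma~\ref{Homeo}, $\Theta$ is a homeomorphism satisfying (a).
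\end{proof}

\section{Structural stability without hyperbolicity}\label{Main}

We are ready to prove our main result. The constant $\eta$ is the one fixed in Proposition~\ref{NormalForm}.

\begin{theorem}\label{Stable}
For every $C^2$ function $\theta$ satisfying {\rm (\ref{Theta})}, the diffeomorphism $f_\theta$ of the Hilbert space $X$ is $C^2$ structurally stable.
\end{theorem}

\begin{proof}
Fix $\eps \in (0,1)$ and take $c_0$, $\chi$ and $(h_c)$ from Lemma~\ref{Invisible}. Choose $\delta \in (0,\eps)$ so small that Proposition~\ref{NormalForm} applies and produces a function $c$ bounded by $c_0$. Let $g \in \fD(X)$ be so close to $f_\theta$ that Proposition~\ref{Reduce} applies, and let $\Psi$, $\Pi$, $c$, $\Theta$ and $\Psi_0$ be given by these two propositions. Define
\[
\Xi(\omega) := \Big(\big(h_{c(\sigma^n\pi(\omega))}(\zeta_n)\big)_{n \in \Z},\ s\Big) \ \ \ \ (\omega = (\zeta,s) \in \Omega).
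\]
Each $h_c$ is the identity outside the open ball of radius $\eps$, and so it preserves this ball. Consequently,
\[
d(\Xi\omega,\omega) \leq 2\eps \ \ \text{ and } \ \ \pi \circ \Xi = \pi.
\]
The second property shows that $\Xi$ is bijective and that its inverse is obtained by replacing each $h_c$ by $h_c^{-1}$. Both maps have the form $I + \widehat{z}$ with $z$ bounded and continuous. Hence, $\Xi$ is a homeomorphism of $\Omega$ commuting with $\sigma$. By Lemma~\ref{Invisible}(c), $\cE_0 \circ \Xi = \cE_{\Psi_0}$.

We have thus obtained homeomorphisms
\[
X \xrightarrow{\ \iota^{-1}\ } Z(0) \xrightarrow{\ \Xi^{-1}\ } Z(\Psi_0) \xrightarrow{\ \Theta\ } Z(\Psi) \xrightarrow{\ \Pi\ } X.
\]
The first one conjugates $f_\theta$ to $\sigma$, the next two commute with $\sigma$, and the last one conjugates $\sigma$ to $g$. So their composition $h$ satisfies $h \circ f_\theta = g \circ h$. Since $\|\iota(\omega) - \iota(\omega')\| \leq C\,d(\omega,\omega')$, we also have $\|h(p) - p\| \leq C\eps$ for all $p \in X$.
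\end{proof}

The next result shows, in particular, that every point of $X$ is nonwandering for $f_\theta$.

\begin{proposition}\label{Mixing}
For every $\theta$ satisfying {\rm (\ref{Theta})}, the map $f_\theta$ is topologically mixing and has a dense set of periodic points. Moreover, for $\delta \leq 1$, every $\delta$-pseudotrajectory of $f_\theta$ stays within distance $C\sqrt{\delta}$ of a trajectory.
\end{proposition}

\begin{proof}
The function $\sqrt{1 + r^2} - 1$ is superadditive on $[0,\infty)$. Hence, by lengthening $\zeta^+$ or $\zeta^-$, we can add any prescribed $\alpha \in \R$ to $q(\zeta)$ while moving $\zeta$ by at most $\sqrt{2|\alpha| + \alpha^2}$.

Take $(x,t),(x',t') \in X$ with $x$ and $x'$ finitely supported. For large $n$, let $m := \lfloor n/2 \rfloor$ and $\xi := x + \sigma^{-n}x'$. Run the recurrence $t_{k+1} = t_k + \theta(t_k) + q(\xi_k)$ forwards from $t_0 := t$ until time $m$, and backwards from $t_n := t'$ until time $m + 1$. Since $I + \theta$ and its inverse are $\frac43$-Lipschitz, $t_m$ and $t_{m+1}$ are $O((4/3)^m)$. We can therefore make the recurrence hold at $k = m$ by replacing $\xi_m = 0$ with a vector of norm $O((4/3)^m)$. After this change, $f_\theta^n(\xi,t) = (\sigma^n\xi,t')$. Since $4/3 < 2$, we have $\xi \to x$ and $\sigma^n\xi \to x'$ in $E$ as $n \to \infty$. This proves mixing. If $(x',t') = (x,t)$, then the $n$-periodic extension of $(\xi_0,\ldots,\xi_{n-1})$, together with $t$, is a periodic point, and these points converge to $(x,t)$.

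Now let $((x^n,t_n))_{n \in \Z}$ be a $\delta$-pseudotrajectory. By (\ref{Green}) with $e^n := x^{n+1} - \sigma x^n$, the sequence $\xi := (x^n_0)_{n \in \Z}$ belongs to $E$ and $\|x^n - \sigma^n\xi\| \leq 3\delta$ for all $n$. Moving each $\xi_n$ by at most $2\sqrt{\delta}$, we can arrange that $t_{n+1} = t_n + \theta(t_n) + q(\xi_n)$ for all $n$. Then $((\sigma^n\xi,t_n))_{n \in \Z}$ is the desired trajectory.
\end{proof}

\begin{corollary}\label{FixedPoint}
The real-analytic diffeomorphism {\rm (\ref{Example})} of the separable Hilbert space is mixing and $C^r$ structurally stable for every $r \geq 2$, but its derivative at the fixed point $0$ is not generalized hyperbolic.
\end{corollary}

\begin{proof}
The map (\ref{Example}) is $f_0$, so Theorem~\ref{Stable} and Proposition~\ref{Mixing} apply. Since $\gamma(0) = 0$, we have $Df_0(0)(x,t) = (\sigma x,t)$. The functional $(x,t) \mapsto t$ is invariant under this operator, and so it vanishes on every vector whose forward or backward iterates tend to zero. Hence, such vectors do not span $X$.
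\end{proof}

For a different choice of $\theta$, the lack of hyperbolicity persists under perturbations.

\begin{theorem}\label{Robust}
Let $\theta(t) := \eta\sqrt{1 + t^2}$. There is a $C^2$ neighborhood $\mathcal{U}$ of $f_\theta$ in $\fD(X)$ such that every $g \in \mathcal{U}$ has the following properties:
\begin{itemize}
\item [\rm (a)] $g$ is topologically conjugate to $f_\theta$; in particular, it is mixing and has a dense set of periodic points;
\item [\rm (b)] $g$ does not have the Lipschitz shadowing property and is not generalized hyperbolic.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\theta$ satisfies (\ref{Theta}), so (a) follows from Theorem~\ref{Stable} and Proposition~\ref{Mixing}. Every generalized hyperbolic element of $\fD(X)$ has the Lipschitz shadowing property \cite[Theorem~11]{Tik25}. It is therefore enough to prove the first assertion in (b). We keep the notation of the proof of Theorem~\ref{Stable}, with $\eps := 1/2$ and $\delta$ small, and we put $F := I + \theta$. We may assume $|c| \leq \eta/2$.

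Suppose that $g$ has the Lipschitz shadowing property with constant $M$, and let $\alpha > 0$ be small. Put $\alpha_0 := \alpha$ and $\alpha_n := 0$ for $n \neq 0$. For each $y \in [-\eta/2,\eta/2]^\Z$, let $s(y)$ be the bilateral sequence determined by $s_0 = 0$ and $s_{n+1} = F(s_n) + y_n + \alpha_n$. By the Schauder--Tychonoff theorem, the map $y \mapsto (c(0,\sigma^n s(y)))_{n \in \Z}$ has a fixed point. Thus, there is a point $\omega = (0,s) \in \Omega$ with
\[
s_0 = 0, \qquad s_{n+1} - s_n \geq \frac{\eta}{2}, \qquad \cE_{\Psi_0}(\sigma^n\omega) = \alpha_n \ \ \ \ (n \in \Z).
\]
By Propositions~\ref{Reduce}(b) and~\ref{NormalForm}(b), $(\Pi(\sigma^n\Theta\omega))_{n \in \Z}$ is an $\alpha$-pseudotrajectory of $g$. It stays within distance $M\alpha$ of a trajectory, which has the form $(\Pi(\sigma^n\Theta\omega'))_{n \in \Z}$ with $\omega' = (\zeta',s') \in Z(\Psi_0)$. By Proposition~\ref{Reduce}(a), $d(\Theta\omega,\Theta\omega') \leq M\alpha$, and so $d(\omega,\omega') \leq 2M\alpha$. If $\alpha$ is small enough, it follows that
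\[
\pi(\omega') = (0,s'), \qquad \chi(\zeta_n') = 1, \qquad |q(\zeta_n')| \leq 2M^2\alpha^2, \qquad |s_n' - s_n| \leq 1.
\]
Hence, the bounded sequence $e := s' - s$ satisfies
\begin{equation}\label{Error}
e_{n+1} = k_n e_n + r_n - \alpha_n, \qquad \|r\|_\infty \leq C\delta\|e\|_\infty + 2M^2\alpha^2,
\end{equation}
where $k_n \in [3/4,5/4]$ is the derivative of $F$ at a point between $s_n$ and $s_n'$.

There is an integer $n_0$, depending only on $\eta$, such that $k_n \leq 1 - \eta/2$ for $n \leq -n_0$ and $k_n \geq 1 + \eta/2$ for $n \geq n_0$. So we can compute $e_n$ for $n \leq 0$ by summing (\ref{Error}) from $-\infty$, and for $n \geq 1$ by summing it from $+\infty$. The equation with $n = 0$ is not used in either sum. We obtain $\|e\|_\infty \leq C_\eta\|r\|_\infty$, where $C_\eta$ depends only on $\eta$. If $\delta$ was chosen with $CC_\eta\delta \leq 1/2$, then $\|r\|_\infty \leq 4M^2\alpha^2$. Now the equation with $n = 0$ gives
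\[
\alpha \leq 3\|e\|_\infty + \|r\|_\infty \leq 4(3C_\eta + 1)M^2\alpha^2,
\]
which is false for small $\alpha$.
\end{proof}

\begin{remark}
The order of differentiability in Corollary~\ref{FixedPoint} is optimal for the map (\ref{Example}). Indeed, let $\tau$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\varrho > 0$, define
\[
g(x,t) := \big(\sigma x,\ t + \tau(|x_0|^2/\varrho^2)\,q(x_0)\big).
\]
Then $g - f_0$ and its first derivative are $O(\varrho)$, and its second derivative is $O(1)$. So $g \to f_0$ in the uniform H\"older norm $C^{1+\alpha}$ as $\varrho \to 0$, for every $\alpha \in (0,1)$.

Nevertheless, $g$ is not conjugate to $f_0$. Consider the pseudotrajectories of $g$ that move slowly from one end to the other of the segment of fixed points $\{0\} \times [0,1]$. Since the segment is compact, a conjugacy together with Proposition~\ref{Mixing} would allow us to shadow them with any prescribed accuracy. This is impossible, because $t$ is constant along every trajectory of $g$ that stays within distance $\varrho$ of the segment.
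\end{remark}

\section{The case of $C^1$ perturbations}\label{COne}

If hyperbolicity is only required to fail along trajectories that escape to infinity, then an elementary construction suffices, and it works for $r = 1$.

\begin{theorem}\label{Planar}
On every real Banach space $X$ of dimension at least two, there is a $C^\infty$ map $f \in \fD(X)$ which is $C^1$ structurally stable but does not have the Lipschitz shadowing property. In particular, $f$ is not generalized hyperbolic.
\end{theorem}

\begin{proof}
Up to isomorphism, $X = Y \times \R$ with the sum norm and $Y \neq \{0\}$. Take a functional $\ell$ of norm one on $Y$ and a smooth function $\tau : \R \to [0,1]$ equal to $0$ on $[-2,2]$ and to $1$ outside $(-3,3)$. Define
\[
f(y,t) := (2y,F_y(t)), \ \ \text{ where } F_y(t) := \frac{3t + \tau(\ell(y))\sin t}{4}\,.
\]
Since $1/2 \leq F_y' \leq 1$, we have $f \in \fD(X)$. In this proof, $C$ may depend on $\tau$.

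Fix $y$ with $\ell(y) = 3$. Put $t_n := 0$ for $n \leq 0$ and $t_{n+1} := F_{2^ny}(t_n) + \delta$ for $n \geq 0$. Then $((2^ny,t_n))_{n \in \Z}$ is a $\delta$-pseudotrajectory, and $t_n$ converges to the solution of $t - \sin t = 4\delta$, which is at least $(24\delta)^{1/3}$. A trajectory at bounded distance from it has the same first coordinates, and its second coordinates tend to $0$. So Lipschitz shadowing fails.

Let us prove stability. Take $g = f + (\varphi,\psi) \in \fD(X)$ with $\|g - f\|_{C^1} \leq \delta$. The first step is to turn $g$ into a skew product. The continuous map
\[
J(y,t) := y + \sum_{j \geq 0} 2^{-j-1}\varphi(g^j(y,t))
\]
satisfies $J \circ g = 2J$. Given $(y,t) \in X$ and a sequence $(e_n)_{n \geq 0}$ in the closed ball of radius $\delta$ of $Y$, define recursively
\[
t_0 := t, \qquad p_n := (2^ny + e_n,\ t_n), \qquad t_{n+1} := F_{2^ny + e_n}(t_n) + \psi(p_n).
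\]
Then $(p_n)_{n \geq 0}$ is a forward trajectory of $g$ with $J(p_0) = y$ if and only if
\[
e_n = -\sum_{j \geq 0} 2^{-j-1}\varphi(p_{n+j}) \ \ \text{ for all } n \geq 0.
\]
For two choices of $t$ and $(e_n)$, we have $|t_{n+1} - t_{n+1}'| \leq (1 + \delta)|t_n - t_n'| + C\|e_n - e_n'\|$. Hence, for the metric $\sup_n (2/3)^n\|e_n - e_n'\|$, the right-hand side above is $C\delta$-Lipschitz in $(e_n)$ and in $t$. It is also continuous in $y$. So there is a unique solution, and its first term $e_0(y,t)$ is continuous and $C\delta$-Lipschitz in $t$. It follows that $\Gamma(y,t) := (y + e_0(y,t),t)$ is a homeomorphism, with inverse $(y,t) \mapsto (J(y,t),t)$, and that it moves points by at most $\delta$. The homeomorphism $\widetilde{g} := \Gamma^{-1} \circ g \circ \Gamma$ has the form
\[
\widetilde{g}(y,t) = (2y,\widetilde{F}_y(t)), \ \ \text{ with } |\widetilde{F}_y - F_y| \leq C\delta.
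\]
For $\|y\| \leq 1$ and small $\delta$, both $F_y$ and $\widetilde{F}_y$ are $\frac45$-Lipschitz.

The second step is to conjugate $f$ to $\widetilde{g}$. On the set $\{\|y\| \leq 1\}$, consecutive terms of each of the sequences $\widetilde{g}^n \circ f^{-n}$ and $f^n \circ \widetilde{g}^{-n}$ differ by at most $C\delta(4/5)^n$. These sequences therefore converge uniformly to mutually inverse homeomorphisms $h$ and $h^{-1}$ of that set, which preserve $y$ and move points by at most $C\delta$. Since $h \circ f^{-1} = \widetilde{g}^{-1} \circ h$ there, the formulas $h := \widetilde{g}^n \circ h \circ f^{-n}$ on $\{\|y\| \leq 2^n\}$ extend $h$ to a homeomorphism of $X$ with $h \circ f = \widetilde{g} \circ h$.

Finally, let $\eps > 0$. The function $m(r) := (3r + 2|\sin(r/2)|)/4$ is increasing and $m(\eps) < \eps$. If $\delta$ is small enough, then
\[
|t - t'| \leq \eps \ \ \Longrightarrow \ \ |\widetilde{F}_y(t) - F_y(t')| \leq m(\eps) + C\delta \leq \eps.
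\]
By induction on $n$, $h$ moves the points of $\{\|y\| \leq 2^n\}$ by at most $\eps$. Thus, $\Gamma \circ h$ conjugates $f$ to $g$ and moves points by at most $\eps + \delta$.
\end{proof}

We end with three questions that our results leave unanswered.

\medskip\noindent
{\bf Problem A.} If $f \in \fD(\ell^2)$ is topologically transitive and $C^1$ structurally stable, must it be generalized hyperbolic?

\medskip\noindent
{\bf Problem B.} Can the conjugacies in Theorem~\ref{Stable} be chosen uniformly continuous?

\medskip\noindent
{\bf Problem C.} Is there a $C^2$ structurally stable diffeomorphism of $\ell^2$ whose derivative at a fixed point has an irrational rotation of the plane as a direct summand?

\end{document}
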